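\documentclass[a4paper,11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sT}{\mathscr T}
\newcommand{\Zt}{\mathring Z_t}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
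\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\vol}{vol}

\title{Lifts of arbitrary cycles in tropical hypersurfaces and a sharp factorial obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a degenerating hypersurface of dimension $d$ with unimodular tropicalization, Yamamoto lifted the tropical $(p,q)$-cycles, $p+q=d$, given by Minkowski weights at interior lattice points. We lift every integral tropical homology class with $p+q\le d$, for any Newton polytope and any subdivision with non-degenerate initial forms. In the unimodular case we then ask whether a given cycle has a lift lying over its own support. For $p+q=d$ we prove that $q!$ times any cycle does, and that $q!$ is optimal for every $q$, already for non-negative Minkowski weights on Calabi--Yau hypersurfaces. In the unimodular case we also represent every middle homology class by a Lagrangian lift. In particular, Yamamoto's Gamma class asymptotics are the periods of explicit Lagrangian cycles.
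\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

A tropical $(p,q)$-cycle in the sense of \cite{MZ14,IKMZ19} is a $q$-cycle whose coefficients are integral $p$-vectors. On the tropical limit of a family of $d$-dimensional complex varieties, such a coefficient can be read as a homology class of a real torus. A \emph{lift} of the tropical cycle is a $(p+q)$-cycle of the complex variety that is fibered over it, with these classes as fibers. Lifts with $p+q=d$ and $\min(p,q)\le1$ appear in many works, among them \cite{Mik04,CBM14,MR20,RS20,AGIS20,Yam24}. Lifts of any degree to topological SYZ fibrations are announced in \cite{RZ21}.

One motivation is the mirror symmetric Gamma conjecture \cite[Conjecture A]{AGIS20}. It predicts the period of a Lagrangian cycle $C_t$ in a degenerating Calabi--Yau manifold from the mirror sheaf $E$ on the mirror manifold $(\check Z,\omega)$:
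\begin{equation}\label{eq:gamma}
\int_{C_t}\Omega_t=\int_{\check Z}t^{-\omega}\,\widehat\Gamma_{\check Z}\,(2\pi\sqrt{-1})^{\deg/2}\ch(E)+O(t^\epsilon).
\end{equation}

Yamamoto \cite{Yam26} treats all degrees $p+q=d$ for a hypersurface $\Zt$ in an algebraic torus, under a unimodularity assumption. To each interior lattice point $w$ of the Newton polytope he attaches a toric variety $Y_w$ and a homomorphism $\Psi^w_t\colon K(Y_w)\to H_d(\Zt,\Z)$. His main theorem \cite[Section 1.2]{Yam26} computes the asymptotic periods of $\Psi_t^w(\cE)$. It also represents this class by a lift of the tropical cycle attached to the first non-zero term of $\ch(\cE)$.

That theorem leaves three questions about lifts. First, it covers only special tropical cycles, and only unimodular tropicalizations. Second, its lifts are placed over a whole $q$-skeleton, which is in general larger than the support of the tropical cycle. Third, the cycles in \eqref{eq:gamma} should be Lagrangian, and this is stated in \cite{Yam26} as an expectation. The next three subsections take up these questions in turn.

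\subsection{Lifts of tropical homology classes}\label{sc:main1}

Let $M$ and $N$ be dual lattices of rank $d+1\ge2$, and put $\bT:=N_\R/N$. Let $A\subset M$ be a finite set whose convex hull $\Delta$ has dimension $d+1$. Consider
\[
f_t=\sum_{m\in A}k_m(t)z^m,\qquad \Zt:=\{z\in N_{\bC^*}\mid f_t(z)=0\},
\]
where $k_m(t)$ is a convergent Puiseux series with leading term $k^0_mt^{\lambda_m}\ne0$, and $t>0$ is small. We use the coordinates
\[
h_t\colon N_\R\times\bT\to N_{\bC^*},\qquad (n,\theta)\mapsto t^ne^{2\pi\sqrt{-1}\theta}.
\]

Put $\mu_m(n):=\lambda_m+\langle m,n\rangle$ and $\trop f:=\min_m\mu_m$. The corner locus of $\trop f$ is the tropical hypersurface $X\subset N_\R$. The numbers $\lambda_m$ induce a subdivision $\sT$ of $\Delta$. For $\tau\in\sT$ let $\nabla_\tau\subset N_\R$ be the dual cell, and let $A_\tau$ be the set of $m$ with $\mu_m=\trop f$ on $\nabla_\tau$.

We call $f$ \emph{non-degenerate} if, for each $\tau$, the polynomial $f_\tau:=\sum_{m\in A_\tau}k^0_mz^m$ and its differential have no common zero in $N_{\bC^*}$. This holds for generic $k_m^0$. It always holds in the \emph{unimodular case}, by which we mean that $\sT$ is a unimodular triangulation.

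The coefficient system of integral tropical homology is
\[
\cF_p(\tau):=\Big(\sum_{e\text{ an edge of }\tau}\bw^pe^\perp\Big)\cap\bw^pN ,
\]
where $e^\perp\subset N_\R$ is the hyperplane parallel to $\nabla_e$. A \emph{polyhedron} in $X$ will mean a finite subcomplex of a triangulation of $X$ in which all cells are subcomplexes. Curved simplices are allowed. For a simplex $\delta$, let $\nabla_{\tau(\delta)}$ be the smallest cell containing it.

Let $S$ be a polyhedron of dimension at most $q$. A \emph{tropical $(p,q)$-cycle} on $S$ is a simplicial cycle
\[
c=\sum_\delta c_\delta\,\delta\in H_q(S)\otimes\bw^pN,\qquad c_\delta\in\cF_p(\tau(\delta)).
\]
Its support $|c|$ is the union of the $\delta$ with $c_\delta\ne0$. The \emph{leading term} of a class in $H_{p+q}(S\times\bT)$ is its K\"unneth component in $H_q(S)\otimes H_p(\bT)=H_q(S)\otimes\bw^pN$. The coefficient of $\delta$ in the leading term is the class of the fiber over an interior point of $\delta$.

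\begin{definition}\label{df:lift}
A \emph{lift of $c$ over $S$} consists of a $(p+q)$-cycle $C$ on a finite simplicial complex $P$, and of continuous maps $g_t\colon P\to\Zt$ for small $t>0$, such that:
\begin{enumerate}
\item as $t\to0$, the maps $h_t^{-1}\circ g_t$ converge uniformly to a map $g\colon P\to S\times\bT$;
\item the leading term of $g_*C$ is $c$.
\end{enumerate}
We also refer to the cycle $g_{t*}C$ as the lift.
\end{definition}

These are the conditions (2-a)--(2-c) in the main theorem of \cite{Yam26}, for a general $S$ and without a prescribed rate of convergence.

\begin{theorem}\label{th:main1}
Let $f$ be non-degenerate.
\begin{enumerate}
\item If $p+q\le d$, every class in $H_q(X,\cF_p)$ contains a cycle that has a lift over its support.
\item In the unimodular case, for small $t$, the group $H_k(\Zt,\Z)$ has a filtration $0=W_{-1}\subset\dots\subset W_k=H_k(\Zt,\Z)$ with
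\[
W_q/W_{q-1}\cong H_q(X,\cF_{k-q}).
\]
The class of a lift of a $(k-q,q)$-cycle $c$ lies in $W_q$ and maps to $[c]$. Every element of $W_q$ is the class of such a lift.
\end{enumerate}
\end{theorem}

Part (1) needs neither unimodularity nor interior lattice points. Part (2) is an integral counterpart, for hypersurfaces in tori, of the main theorem of \cite{IKMZ19}. It is close to what one obtains by combining the phase tropical model of \cite{KZ18} with the torsion freeness and rank computations of \cite{ARS21}. We include a direct proof because Theorem \ref{th:main4} uses it. The opposite passage, from semi-algebraic chains to tropical chains with complex coefficients, is studied in \cite{Mik26}.

\subsection{Lifts over the support}\label{sc:main2}

For the rest of the introduction we are in the unimodular case. Theorem \ref{th:main1} allows a tropical cycle to be moved within its class. We now keep the cycle fixed.

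\begin{theorem}\label{th:main2}
Let $c$ be any tropical $(p,q)$-cycle in $X$ with $p+q=d$. Then $q!\cdot c$ has a lift over $|c|$. For arbitrary $p\le d$ and $q$, the cycle $(d+1-p)!\cdot c$ has a lift over $|c|$.
\end{theorem}

Proposition \ref{pr:criterion} determines exactly which multiples of a given cycle lift when $p+q=d$. The factor $q!$ is needed even for the cycles of \cite{Yam26}, whose definition we recall.

For $w\in A$ let $\Sigma_w$ be the fan formed by the cones $\R_{\ge0}(\tau-w)$ with $w\in\tau\in\sT$. Let $Y_w$ be its smooth toric variety, with toric divisors $D_m$ and orbit closures $V(\sigma)$. We allow $w\in\partial\Delta$, in which case $Y_w$ is not complete. Write $\nabla_w:=\nabla_{\{w\}}$, and $\nabla_\sigma:=\nabla_\tau$ for $\sigma=\R_{\ge0}(\tau-w)$. Fix a generator $\vol$ of $\bw^{d+1}N$. A cone $\sigma\ne0$ with ordered primitive generators $e_1,\dots,e_j$ determines
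\[
\bar\sigma:=[w+e_1,\dots,w+e_j],\qquad \fr(\sigma):=\langle e_1\wedge\dots\wedge e_j\wedge\bullet,\vol\rangle\in\bw^{d+1-j}N .
\]
The oriented simplices $\bar\sigma$ form the link $\Lk_w$ of $w$ in $\sT$. Let $b_w\colon\Lk_w\to\partial\nabla_w$ be affine on the barycentric subdivision and send the barycenter of $\bar\sigma$ to a relative interior point $b_\sigma$ of $\nabla_\sigma$.

For $p+q=d$, a Minkowski weight \cite{FS97} is an element $a$ of $\MW^p(\Sigma_w):=\Hom(A^{q+1}(Y_w),\Z)$. Equivalently, it is a balanced function $a(\sigma)=a([V(\sigma)])$ on the cones of dimension $q+1$. Its tropical cycle is
\begin{equation}\label{eq:ca}
c(a):=\sum_{\dim\sigma=q+1}a(\sigma)\fr(\sigma)\cdot b_w(\bar\sigma).
\end{equation}

\begin{theorem}\label{th:main3}
For every $q\ge1$ there are an integer $d$, a smooth Fano polytope $\Delta$ of dimension $d+1$, and a non-negative weight $a\in\MW^{d-q}(\Sigma_0)$ with the following property. For the Calabi--Yau family $f_t=-1+t\sum_{m}z^m$, where $m$ runs over the vertices of $\Delta$, the cycle $l\cdot c(a)$ has a lift over $|c(a)|$ if and only if $q!$ divides $l$.
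\end{theorem}

So for each $q\ge2$ there is an integral tropical cycle with no torus fibered lift over it. The convergence required in Definition \ref{df:lift} is not the cause. If $q!\nmid l$ and $t$ is small, then no cycle of $\Zt$ over a small neighborhood of $|c(a)|$ has leading term $l\cdot c(a)$ (Corollary \ref{cr:model}). The factor $q!$ comes from the classical relation $\ch_{q+1}=\pm c_{q+1}/q!$ modulo products, which also underlies Bott's integrality theorem and \cite[Example 15.3.6]{Ful98}.

\subsection{Lagrangian lifts and the Gamma conjecture}\label{sc:main3}

Fix $w\in A$ and real numbers $\alpha_m$, $m\neq w$, with $2\pi\alpha_m=\arg(-k^0_m/k^0_w)$. For $0\ne\sigma\in\Sigma_w$ put
\[
T_\sigma:=\{\theta\in\bT\mid \alpha_m+\langle m-w,\theta\rangle\in\Z\text{ for all vertices $m$ of }\bar\sigma\},\qquad
\Lambda_w:=\bigcup_{\sigma\neq0}\bar\sigma\times T_\sigma ,
\]
and orient $T_\sigma$ by $\fr(\sigma)$. The line bundle
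\[
\cL_\theta:=\cO_{Y_w}\Big(\sum_m\lfloor\alpha_m+\langle m-w,\theta\rangle\rfloor D_m\Big)
\]
depends, up to isomorphism, only on $\theta\in\bT$. A homomorphism $\chi\colon K(Y_w)\to\Z$ gives piecewise constant functions $\chi_\sigma(\theta):=\chi(\cL_\theta\otimes\cO_{V(\sigma)})$ on $T_\sigma$, and hence a $d$-chain on $\Lambda_w$:
\begin{equation}\label{eq:Cchi}
C(\chi):=\sum_{\sigma\ne0}(-1)^{d+1-\dim\sigma}\,\bar\sigma\times(\chi_\sigma\cdot T_\sigma).
\end{equation}

\begin{theorem}\label{th:main4}
For small $t$ there are a $\bT$-invariant K\"ahler form on $N_{\bC^*}$ and, for all $w\in A$, embeddings $\gamma_w\colon\Lk_w\to\partial\nabla_w$ (independent of $t$) and $j^w_t\colon\Lambda_w\to\Zt$ with the following properties. The map $j_t^w$ is Lagrangian on each $\bar\sigma\times T_\sigma$, and
\[
h_t^{-1}\circ j_t^w=\gamma_w\times\mathrm{id}+O(|\log t|^{-1}).
\]
Each chain $L_t(\chi):=j^w_{t*}C(\chi)$ is a cycle. Replacing $b_w$ by $\gamma_w$ in \eqref{eq:ca} gives a tropical cycle $c'(a)$ homologous to $c(a)$. Moreover, for $p+q=d$:
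\begin{enumerate}
\item Let $w$ be interior, $\cE\in K(Y_w)$, and $\chi_\cE:=\chi(Y_w,\cE^\vee\otimes\bullet)$. Then $[L_t(\chi_\cE)]=(-1)^d\Psi^w_t(\cE)$. If $\ch_j(\cE)=0$ for $j<p$, then $L_t(\chi_\cE)$ is a lift of $c'(a)$, where $a(\sigma)=\int_{V(\sigma)}\ch_p(\cE)$.\footnote{The weight of $\Psi_t^w(\cE)$ is thus $(-1)^d\ch_p(\cE)$. The sign printed in \cite{Yam26} differs for even $p$, because the factor $(-1)^p$ between $\ch_p(L^{-1})$ and $\ch_p(L)$ is written there as $-1$.}
\item Let $w\in A$ and $a\in\MW^p(\Sigma_w)$. Some $L_t(\chi)$ is a lift of $c'(a)$ over the image of the $q$-skeleton of $\Lk_w$. Some $L_t(\chi)$ is a lift of $q!\cdot c'(a)$ over $|c'(a)|$.
\item Every element of $W_q\subset H_d(\Zt,\Z)$ is the class of a Lagrangian cycle which is a lift of a tropical $(p,q)$-cycle.
\end{enumerate}
\end{theorem}

For the lifts in (1) and (2), the function $\chi_\sigma$ is constant when $\dim\bar\sigma=q$. The generic fiber of the limit cycle is therefore a multiple of a translated subtorus. By (1), all the period formulas of \cite[Section 1.2]{Yam26} apply to the Lagrangian cycles $(-1)^dL_t(\chi_\cE)$. Their Calabi--Yau case reads as follows.

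\begin{corollary}
Let $\Delta$ be reflexive, $k_0=-1$, and $k_m=t^{\lambda_m}$ for $m\neq0$. Let $\check Z\subset Y_0$ be a smooth anticanonical hypersurface, $\omega=\sum\lambda_mD_m$, and $\Omega_t=\operatorname{Res}\big(f_t^{-1}\bigwedge_i dz_i/z_i\big)$. For every $\cE\in K(Y_0)$, the Lagrangian cycle $L_t(\chi_\cE)$ satisfies \eqref{eq:gamma} with $E=\cE|_{\check Z}$, up to a sign independent of $\cE$.
\end{corollary}

The space $\Lambda_w$ is the boundary at infinity of the skeleton of Fang--Liu--Treumann--Zaslow \cite{FLTZ11}. When $\sT$ is star-shaped about $w$, it is known to be a skeleton of the hypersurface, topologically by \cite{RSTZ14} and symplectically by \cite{Zho20,GS22}. We use the tropical localization of \cite{Abo06} and the idea of an adapted potential from \cite{Zho20}, with a single potential for all $w$. The bundles $\cL_\theta$ are those of Thomsen \cite{Tho00} and Bondal. Formula \eqref{eq:Cchi} is modeled on the characteristic cycles of Morelli's constructible functions \cite{Mor93}. Homomorphisms $K(Y_w)\to\Z$ are studied in \cite{Sha20} under the name Grothendieck weights.

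We make no new claim about period asymptotics. Our Lagrangian cycles are singular in general, and we do not show that they define objects of a Fukaya category. The optimality in Theorem \ref{th:main3} is for fixed $q$ and unrestricted $d$.

\subsection{Organization of this article}

Section \ref{sc:prel} replaces $\Zt$ by a model that does not depend on $t$. Theorems \ref{th:main1}, \ref{th:main2}, \ref{th:main3} and \ref{th:main4} are proved in Sections \ref{sc:proof1}, \ref{sc:proof2}, \ref{sc:proof3} and \ref{sc:proof4} respectively. Homology has integer coefficients unless stated otherwise.

\section{Preliminaries}\label{sc:prel}

\subsection{Tropical homology}\label{sc:trop}

No cell $\nabla_\tau$ contains a line, so each unbounded cell retracts onto its boundary. Composing these retractions gives a retraction $\varrho$ of $N_\R$ onto the union $N^b$ of the bounded cells. It maps every cell into itself, and so does the linear homotopy from the identity to $\varrho$. In particular $N^b$ is contractible. The group $H_q(X,\cF_p)$ can be computed from singular chains, from a triangulation as in Section \ref{sc:main1}, or from the cellular chains of $X\cap N^b$ (cf.~\cite[Section 2]{MZ14}).

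Throughout we put
\[
s:=d+1-p
\]
and identify $\bw^sM$ with $\bw^pN$ by $\eta\mapsto\langle\eta\wedge\bullet,\vol\rangle$. Let $N_\tau\subset N$ be the lattice of vectors parallel to $\nabla_\tau$. The space $\bw^pe^\perp$ corresponds to the forms divisible by the direction of $e$. Hence
\begin{equation}\label{eq:Fp}
\cF_p(\tau)=\{\eta\in\bw^sM\mid \eta\text{ vanishes on }\bw^sN_\tau\}.
\end{equation}

\subsection{A model of the tropical limit}

The following model is assembled from Viro's charts \cite{Vir06}; compare also \cite{Mik04,KZ18}.

For $\tau\in\sT$ consider the probability vectors in $\R^A$ that are supported on $A_\tau$ and proportional there to $(|k^0_m|e^{\langle m,\xi\rangle})_m$ for some $\xi\in N_\R$. Let $P_\tau$ be the closure of this set. The map $(r_m)\mapsto\sum r_mm$ is a homeomorphism $P_\tau\to\tau$, compatible with faces \cite[Section 4.2]{Ful93}. The inverses glue to a continuous semi-algebraic map $r\colon\Delta\to\R^A$. In the unimodular case $r$ gives the barycentric coordinates. Put
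\[
\zeta_m(\theta):=\frac{k^0_m}{|k^0_m|}e^{2\pi\sqrt{-1}\langle m,\theta\rangle},\qquad
\Phi(u,\theta):=\sum_mr_m(u)\zeta_m(\theta),\qquad
\cH_\tau:=\{(u,\theta)\in\tau\times\bT\mid\Phi=0\},
\]
\[
B:=\bigcup_\tau\nabla_\tau\times\tau,\qquad \cH:=\bigcup_\tau\nabla_\tau\times\cH_\tau\subset B\times\bT .
\]
The space $\cH$ lies over $X$. Its part over a polyhedron $S$ is the triangulable compact space $\cH_S=\bigcup_{\delta\subset S}\delta\times\cH_{\tau(\delta)}$.

For $n\in N_\R$ let $r^t(n)$ be the probability vector proportional to $(|k_m(t)|t^{\langle m,n\rangle})_{m\in A}$, and put $u_t(n):=\sum r^t_m(n)m$.

\begin{lemma}\label{lm:weights}
For any $f$, one has $\sup_n|r^t(n)-r(u_t(n))|\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
It suffices to show that every limit $r^*=\lim r^{t_i}(n_i)$ with $t_i\to0$ lies in some $P_\tau$. Let $I$ be the support of $r^*$. The function $\max_{m\in I}\mu_m-\trop f$ is non-negative, convex and piecewise affine, and it tends to $0$ along $n_i$. It therefore attains the value $0$, so $I\subset A_\tau$ for some $\tau$. Thus $r^*$ is also the limit of the normalizations of $(|k_m^0|t_i^{\mu_m(n_i)})_{m\in A_\tau}$. These lie in $P_\tau$, because $m\mapsto\lambda_m$ is affine on $A_\tau$.
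\end{proof}

\begin{proposition}\label{pr:model}
Let $f$ be non-degenerate. For small $t$ there are continuous maps $\iota_t\colon\cH\to\Zt$ such that:
\begin{enumerate}
\item $h_t^{-1}\circ\iota_t$ converges uniformly to $(n,u,\theta)\mapsto(n,\theta)$.
\item $\iota_t$ is an isomorphism on homology.
\item Let $S$ be a polyhedron, with a retraction of a neighborhood onto $S$. If $\varepsilon$ and $t$ are small, every cycle of $\Zt$ over the $\varepsilon$-neighborhood of $S$ is homologous to $\iota_{t*}C'$ for a cycle $C'$ in $\cH_S$ that has the same class in $H_*(S\times\bT)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $M_\R$ with $N_\R$ by an inner product. The function
\[
\psi_t(n):=|\log t|^{-1}\log\sum_m|k_m(t)|t^{\langle m,n\rangle}
\]
is convex, has differential $-u_t$, and converges uniformly to $-\trop f$. A pair $(n,u)$ lies in $B$ exactly when $-u$ is a subgradient of $-\trop f$ at $n$. By \cite[Corollary 31.5.1]{Roc70}, the maps $(n,u)\mapsto n-u$ on $B$ and $n'\mapsto n'-u_t(n')$ on $N_\R$ are homeomorphisms onto $N_\R$. So the equation $n'-u_t(n')=n-u$ defines a homeomorphism $(n,u)\mapsto n'$. Adding the two subgradient inequalities gives
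\[
|n'-n|^2=|u_t(n')-u|^2=\langle u_t(n')-u,\,n'-n\rangle\le2\sup|\psi_t+\trop f|.
\]
Define a homeomorphism $H_t\colon B\times\bT\to N_{\bC^*}$ by $H_t(n,u,\theta):=h_t(n',\theta)$. Put $\|f_t\|:=\sum|k_m(t)z^m|$ and $\hat f_t:=f_t/\|f_t\|$. By Lemma \ref{lm:weights}, $\hat f_t\circ H_t\to\Phi$ uniformly.

Give $N_{\bC^*}$ the flat metric of the coordinates $\log z$. Non-degeneracy says that $\Phi$ and $\sum r_m\zeta_m\,m$ have no common zero on the compact set $\Delta\times\bT$. Hence there is $\eta>0$, independent of small $t$, with
\begin{equation}\label{eq:grad}
|f_t|+|df_t|\ge\eta\,\|f_t\|.
\end{equation}
Starting at a point $z_0$, follow the vector field $-f_t(z_0)\,\overline{df_t}/|df_t|^2$ for time one. Along the path $f_t$ decreases linearly to $0$. On the unit ball about $z_0$ the function $\|f_t\|$ varies by a bounded factor. So \eqref{eq:grad} shows that, when $|\hat f_t(z_0)|$ is below a constant $\eta_0$, the path exists, and both its length and the values of $|\hat f_t|$ on it are $O(|\hat f_t(z_0)|)$. We obtain a retraction $\rho_t\colon\{|\hat f_t|<\eta_0\}\to\Zt$. The map $\iota_t:=\rho_t\circ H_t|_\cH$ satisfies (1).

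Let $V:=\{|\Phi|<\eta_1\}\subset B\times\bT$ with $\eta_1<\eta_0$ small. The inclusion $\cH\subset V$ is a homotopy equivalence. Indeed, $\varrho$ reduces this to the compact semi-algebraic part over $N^b$, where it is standard \cite{Dur83}. For small $t$ the map $H_t^{-1}$ sends $\Zt$ into $V$ and has the left inverse $\rho_t\circ H_t$. The composite $H_t^{-1}\circ\iota_t$ is homotopic in $V$ to the inclusion, along the paths above. Hence $H_t^{-1}\colon\Zt\to V$ and $\iota_t$ are isomorphisms on homology.

For (3), note that $H_t^{-1}$ carries the given cycle into $\{\operatorname{dist}(n,S)\le2\varepsilon,\ |\Phi|\le\varepsilon\}$. These compact sets decrease to $\cH_S$, which is a neighborhood retract in the manifold $B\times\bT$. For small $\varepsilon$ the cycle can therefore be moved into $\cH_S$ by a short homotopy inside $V$.
\end{proof}

Parts (1) and (3) give the following reformulation of the lifting problem.

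\begin{corollary}\label{cr:model}
For a tropical $(p,q)$-cycle $c$ on $S$, the following are equivalent.
\begin{enumerate}
\item $c$ has a lift over $S$.
\item $c$ is the leading term of a class in $H_{p+q}(\cH_S)$.
\item For every $\varepsilon>0$ there are arbitrarily small $t$ such that some cycle of $\Zt$ over the $\varepsilon$-neighborhood of $S$ has leading term $c$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem \ref{th:main1}}\label{sc:proof1}

\subsection{Proof of Theorem \ref{th:main1}(1)}

We need a form of the Lefschetz theorem for hypersurfaces in tori (cf.~\cite{DK87}).

\begin{lemma}\label{lm:lef}
One has $H_j(\tau\times\bT,\cH_\tau)=0$ for $j<\dim\tau$.
\end{lemma}

\begin{proof}
Put $k:=\dim\tau$. The pair is the product of the torus $N_{\tau,\R}/N_\tau$ with a pair $(\tau\times\bT',\cH')$, where $\dim\bT'=k$. Let $U$ be the complement of $\cH'$. It is an oriented $2k$-manifold with boundary, so $H_j(\tau\times\bT',\cH')\cong H^{2k-j}(U,\partial U)$.

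Identify $\tau\cong P_\tau$ with the non-negative part of the projective toric variety $Y_\tau$ of the polytope $\tau$. The resulting proper map $\tau\times\bT'\to Y_\tau$ is a homeomorphism over the open orbit, and $\cH'$ is the preimage of the ample divisor $\{f_\tau=0\}$. Thus $H^*(U,\partial U)$ is the cohomology of an affine variety of dimension $k$ relative to a closed subvariety of smaller dimension. By the Andreotti--Frankel theorem for singular affine varieties \cite{Ham83}, it vanishes above degree $k$.
\end{proof}

Represent a given tropical class by a cellular cycle $c$ on bounded cells. Let $S:=|c|$, and let $B_S$ be the part of $B$ over $S$. The map $B_S\to S$ has convex fibers and is an isomorphism on homology. Filter the pair $(B_S\times\bT,\cH_S)$ by the skeleta of $S$. The graded pieces are the products
\[
(\nabla_\tau,\partial\nabla_\tau)\times(\tau\times\bT,\cH_\tau).
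\]
By Lemma \ref{lm:lef} they have no homology below degree $\dim\nabla_\tau+\dim\tau=d+1$. Hence $H_k(\cH_S)\to H_k(S\times\bT)$ is surjective for $k\le d$, and Corollary \ref{cr:model} gives the lift.

\subsection{The fibers in the unimodular case}

From now on $\sT$ is unimodular, except in Example \ref{eg:fermat}. For a lattice $L$ let $BL$ be its nerve, with $(BL)_j=L^j$. Let $C_*(L)$ and $C^*(L)$ be its normalized chains and cochains, and put $C^*(N,L):=\ker(C^*(N)\to C^*(L))$.

\begin{lemma}\label{lm:fiber}
There is a zigzag of quasi-isomorphisms between $C_*(\cH_\tau)$ and $C^{d+1-*}(N,N_\tau)$. It is natural in $\tau$ and compatible with Poincar\'e duality on $\bT$. In particular, $H_p(\cH_\tau)\to H_p(\bT)$ is injective with image $\cF_p(\tau)$.
\end{lemma}

\begin{proof}
Let $Q_\tau\subset\bT$ be the set where the $\zeta_m$, $m\in A_\tau$, all coincide. It is a coset of $\bT_\tau:=N_{\tau,\R}/N_\tau$. The projection $\cH_\tau\to\bT$ is semi-algebraic with convex fibers, so it is a homology isomorphism onto its image. The complement of the image is the set where these $\zeta_m$ lie in an open half circle. In $\bT/\bT_\tau\cong(\R/\Z)^{A_\tau}/(\R/\Z)$, this set is an embedded copy of the open convex polytope $\{|\vartheta_m-\vartheta_{m'}|<1/2\}$, centered at $Q_\tau$. Radial projection shows that $\cH_\tau\to\bT\setminus Q_\tau$ is a homology isomorphism.

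Triangulate $\bT$ so that all $Q_\tau$ are subcomplexes. Sending a simplex to its dual cell gives a quasi-isomorphism from the simplicial cochains $C^{d+1-*}(\bT,Q_\tau)$ to $C_*(\bT\setminus Q_\tau)$, natural in $\tau$.

Finally, choose real values of the $\arg k^0_m$. Let $\tilde Q_\tau\subset N_\R$ be the affine subspace on which the functions $\arg k_m^0+2\pi\langle m,\theta\rangle$, $m\in A_\tau$, agree. The pair $(N_\R\times\bT,\tilde Q_\tau\times\bT_\tau)$ maps to $(\bT,Q_\tau)$ by addition and to $(\bT,\bT_\tau)$ by projection. Affine simplices map $(BN,BN_\tau)$ to $(\bT,\bT_\tau)$. All three maps are natural weak equivalences. The last assertion follows from \eqref{eq:Fp}, since $H^*(N)\to H^*(N_\tau)$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{th:main1}(2)}\label{sc:koszul}

For a direct summand $L$ of a lattice $L'$ there is the exact Koszul complex
\begin{equation}\label{eq:koszul}
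0\to \mathrm{D}^sL\to \mathrm{D}^{s-1}L\otimes L'\to\dots\to L\otimes\bw^{s-1}L'\to\bw^sL'\to\bw^s(L'/L)\to0,
\end{equation}
where $\mathrm D^j$ denotes divided powers. Take $L'=M\oplus\Z$, and let $L$ have the basis $(m,1)$, $m\in A_\tau$. By \eqref{eq:Fp} the last term is $\bw^sM/\cF_p(\tau)$. Now let $\tau$ vary. Using the monomial basis of $\mathrm D^jL$, each of the other terms becomes a direct sum of constant coefficient systems on closed cells or on $N_\R$. These have no higher homology, so $H_j(N_\R,\bw^sM/\cF_p)=0$ for $j>s$. Since also $\cF_p=0$ for $p>d$, it follows that
\begin{equation}\label{eq:vanish}
H_q(X,\cF_p)=0\qquad\text{for }p+q>d .
\end{equation}

The space $\cH$ deformation retracts onto its part over $X\cap N^b$. Filter this part by skeleta. By Lemma \ref{lm:fiber} and Proposition \ref{pr:model}(2) we get a spectral sequence
\[
E^2_{q,p}=H_q(X,\cF_p)\Longrightarrow H_{p+q}(\Zt).
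\]
The proof of part (1) shows that all elements of total degree at most $d$ are permanent cycles. By \eqref{eq:vanish} the sequence degenerates at $E^2$. Let $W_\bullet$ be the induced filtration.

An element of $W_q$ comes from $\cH_S$, where $S$ is the bounded $q$-skeleton, so it is the class of a lift. Conversely, a triangulation refining the cells gives a second spectral sequence. Subdivision maps the first to the second, isomorphically on $E^2$, so both define the same filtration. Proposition \ref{pr:model}(3) now shows that any lift of $c$ has, for small $t$, a class in $W_q$ that maps to $[c]$. \qed

\section{Proof of Theorem \ref{th:main2}}\label{sc:proof2}

\subsection{A criterion for lifting}\label{sc:criterion}

Let $S:=|c|$, order its vertices, and write $N_\delta:=N_{\tau(\delta)}$. If $\delta'$ is a face of $\delta$, then $N_{\delta'}\subset N_\delta$. Cross products give a quasi-isomorphism $\bigoplus_\delta\delta\otimes C_*(\cH_{\tau(\delta)})\to C_*(\cH_S)$. So Lemma \ref{lm:fiber} yields
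\begin{equation}\label{eq:K}
H_k(\cH_S)\cong H^{d+1-k}(\mathcal K),\qquad\mathcal K:=\bigoplus_{\delta\subset S}\delta\otimes C^*(N,N_\delta),
\end{equation}
where $\delta$ has degree $-\dim\delta$. The leading term of a cocycle $\sum\delta\otimes b_\delta$ has the coefficient $[b_\delta]\in H^s(N)=\bw^sM$ on a $q$-simplex $\delta$. Here and in \eqref{eq:pair} we normalize away an overall sign that depends only on the degrees.

The map
\[
\operatorname{alt}\colon C_j(N)\to\bw^jN,\qquad[v_1|\cdots|v_j]\mapsto v_1\wedge\dots\wedge v_j,
\]
kills boundaries and induces multiplication by $j!$ on $H_j(N)=\bw^jN$. By \eqref{eq:Fp}, the sum $\sum_{\dim\delta=q}\delta\otimes(c_\delta\circ\operatorname{alt})$ is a cocycle of $\mathcal K$. Its leading term is $s!\cdot c$. This proves the last assertion of Theorem \ref{th:main2}.

Assume now $p+q=d$, so that $s=q+1$. Let $\hat S$ be the abstract cone over $S$, with the apex $o$ as first vertex. Write $\hat\delta$ for the cone over $\delta$, and put $N_\delta:=N$ for the simplices of $\hat S$ not contained in $S$. Let $E$ be the subcomplex of $\Hom(C_*(\hat S,o),C_*(N))$ formed by the maps $x$ with $x(\delta)\in C_*(N_\delta)$ for all $\delta$. It is a complex of free abelian groups, and
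\[
R:=H_0(E)
\]
is finitely generated. The dual complex $E^*=\bigoplus_{\delta\ne o}\delta\otimes C^*(N_\delta)$ fits into an exact sequence
\[
0\to\mathcal K\to C_*(\hat S,o)\otimes C^*(N)\to E^*\to0
\]
whose middle term is acyclic. With \eqref{eq:K} and the universal coefficient theorem we obtain a surjection
\begin{equation}\label{eq:surj}
H_d(\cH_S)\cong H^0(E^*)\twoheadrightarrow\Hom(R,\Z).
\end{equation}

Let $R_{\rm top}\subset R$ be the subgroup represented by the chain maps that vanish on the $(s-1)$-skeleton. Such a map is an arbitrary family of cycles $x(\hat\delta)\in C_s(N)$, indexed by the $q$-simplices $\delta$ of $S$. If $b\in H_d(\cH_S)$ has leading term $c'$, then
\begin{equation}\label{eq:pair}
\langle b,x\rangle=\sum_\delta\langle c'_\delta,[x(\hat\delta)]\rangle\qquad(x\in R_{\rm top}).
\end{equation}
Indeed, the connecting map turns the $\hat\delta$-component of a cocycle of $E^*$ into the $\delta$-component of a cocycle of $\mathcal K$, up to a coboundary in $C^*(N)$.

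Let $H^j(\hat S,o;\bw^jN_\bullet)$ denote the cohomology of the simplicial cochains whose value on each $\delta$ lies in $\bw^jN_\delta$. Since $\operatorname{alt}$ is a natural rational quasi-isomorphism, composition with it gives
\[
(\mathbf p_1,\dots,\mathbf p_s)\colon R_\Q\xrightarrow{\ \sim\ }\bigoplus_{j=1}^sH^j(\hat S,o;\bw^jN_\bullet)_\Q .
\]
The subspace $R_{{\rm top},\Q}$ corresponds to the last summand. Hence the saturation of $R_{\rm top}$ in $R$ is
\[
\bar R=\{x\in R\mid\mathbf p_j(x)=0\text{ for }j<s\}.
\]
Define
\[
I_c\colon R\to\Q,\qquad I_c(x):=\frac1{s!}\sum_\delta\langle c_\delta,\operatorname{alt}x(\hat\delta)\rangle .
\]
This is well defined because $c$ is a cycle and $c_\delta$ vanishes on $\bw^sN_\delta$.

\begin{proposition}\label{pr:criterion}
For $l\in\Z$, the cycle $l\cdot c$ has a lift over $S$ if and only if $l\cdot I_c(\bar R)\subset\Z$.
\end{proposition}

\begin{proof}
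By \eqref{eq:pair}, a class $b$ has leading term $l\cdot c$ exactly when $\langle b,\bullet\rangle=l\cdot I_c$ on $R_{\rm top}$, or equivalently on $\bar R$. The group $R/\bar R$ is free, so every homomorphism $\bar R\to\Z$ extends to $R$. Now use \eqref{eq:surj} and Corollary \ref{cr:model}.
\end{proof}

\subsection{Chern classes}\label{sc:chern}

It remains to prove $q!\cdot I_c(\bar R)\subset\Z$.

Let $\Omega^{i,j}$ be the space of compatible families of rational polynomial $i$-forms on the simplices $\delta$ of $\hat S$, with values in $\bw^jN_{\delta,\Q}$. We multiply them by $(\alpha\otimes u)(\beta\otimes v)=(\alpha\wedge\beta)\otimes(u\wedge v)$, so that $\bigoplus_j\Omega^{j,j}$ is commutative. Integration identifies the cohomology of $\Omega^{*,j}$ with $H^*(\hat S;\bw^jN_\bullet)_\Q$. This follows by the usual induction over simplices \cite{Sul77}, since a form on $\partial\delta$ with values in $\bw^jN_{\delta,\Q}$ extends to such a form on $\delta$. For $y\in\Omega^{s,s}$ put
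\[
\int_{\hat c}y:=\sum_\delta\Big\langle c_\delta,\int_{\hat\delta}y\Big\rangle .
\]
By Stokes' formula and \eqref{eq:Fp}, this vanishes on exact forms.

For a functor $G$ on lattices, a \emph{section of $G$} will mean a simplicial map $\hat S\to G(BN)$ that sends each simplex $\delta$ into $G(BN_\delta)$. Regard $v=(v_1,\dots,v_j)\in(BN)_j$ as the constant $N$-valued $1$-form on the $j$-simplex whose integrals along the successive edges are $v_1,\dots,v_j$. By multiplication, a section of $\Sym^i$ then defines a closed form in $\Omega^{i,i}$. The integral of $v^j$ over the $j$-simplex is $v_1\wedge\dots\wedge v_j$.

\begin{lemma}\label{lm:integral}
For every section $y$ of $\Sym^s$, one has $\int_{\hat c}y\in\Z$.
\end{lemma}

\begin{proof}
For a lattice $L$, the normalized complex $G_*(L)$ of $\Sym^s(BL)$ is the weight $s$ part of the reduced bar complex of the ring $\Sym L$. Its homology is the weight $s$ part of $\operatorname{Tor}^{\Sym L}_*(\Z,\Z)$, so it is exact in degrees below $s$. We have $G_s(L)=L^{\otimes s}$, and the cycles in this degree are spanned by the tensors $\sum_\pi\operatorname{sgn}(\pi)v_{\pi(1)}\otimes\dots\otimes v_{\pi(s)}$. Integration over the $s$-simplex is the map
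\[
J\colon v_1\otimes\dots\otimes v_s\mapsto\frac1{s!}v_1\wedge\dots\wedge v_s ,
\]
which is integral on cycles.

View $y$ as a chain map $C_*(\hat S)\to G_*(N)$. By exactness and induction on dimension, there are elements $h(\delta)\in G_{\dim\delta+1}(N_\delta)$, for $\dim\delta<s$, with $y(\delta)=\partial h(\delta)+h(\partial\delta)$. For a $q$-simplex $\delta$ of $S$, the element $y(\hat\delta)-h(\partial\hat\delta)$ is then a cycle. Modulo $\Z$ we get
\[
\int_{\hat c}y\equiv\sum_\delta\langle c_\delta,Jh(\partial\hat\delta)\rangle=\sum_\delta\langle c_\delta,Jh(\delta)\rangle=0 .
\]
The first equality holds because $\partial c=0$, and the second by \eqref{eq:Fp}.
\end{proof}

Let $x\in\bar R$. By the Dold--Kan correspondence, a chain map representing $x$ comes from a section $\delta\mapsto\sum_vn_v[v]$ of the functor $L\mapsto\Z[L]$. Define sections $\mathbf p_j$ and $\mathbf c_j$ of $\Sym^j$ by
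\[
\mathbf p_j:=\sum_vn_vv^j,\qquad\sum_{j\ge0}\mathbf c_j:=\prod_v(1+v)^{n_v}.
\]
The form $\mathbf p_j$ represents the class $\mathbf p_j(x)$, and $I_c(x)=\frac1{s!}\int_{\hat c}\mathbf p_s$. Newton's identity reads
\[
s\,\mathbf c_s=\sum_{j=1}^s(-1)^{j-1}\mathbf p_j\,\mathbf c_{s-j}.
\]
For $j<s$ the form $\mathbf p_j$ is exact and $\mathbf c_{s-j}$ is closed, so their product integrates to zero. By Lemma \ref{lm:integral},
\[
I_c(x)=\frac{(-1)^{s-1}}{(s-1)!}\int_{\hat c}\mathbf c_s\in\frac1{q!}\Z .
\]
Proposition \ref{pr:criterion} completes the proof of Theorem \ref{th:main2}. \qed

\begin{example}\label{eg:fermat}
Without unimodularity there is no universal multiplier. Let $f=1+z_1^k+z_2^k+z_3$ and $\tau=\conv(0,ke_1,ke_2)$. Join two interior points of the ray $\nabla_\tau$ by three arcs, one in each adjacent facet. Give them the coefficients $e_1^*$, $e_2^*$ and $-e_1^*-e_2^*$, each in the facet to which it is tangent. This is a tropical $(1,1)$-cycle $c$.

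The space $\cH_\tau$ is the product of a circle with a connected surface that has $k$ boundary circles over each edge of $\tau$. A lift of $l\cdot c$ over $|c|$ gives a null-homologous combination of these $3k$ circles, with total multiplicity $l$ over each edge. All $3k$ multiplicities must then be equal, so $k$ divides $l$.
\end{example}

\section{Proof of Theorem \ref{th:main3}}\label{sc:proof3}

We keep $s=q+1\ge2$. By Theorem \ref{th:main2} and Proposition \ref{pr:criterion}, it suffices to find a weight $a$ and an element $x\in\bar R$ with $I_{c(a)}(x)\in\frac1{q!}+\Z$.

\subsection{Divisors as forms}

Let $0\neq a\in\MW^{d-q}(\Sigma_w)$. Let $\Sigma_a$ be the subfan generated by the cones with $a(\sigma)\ne0$, and let $U_a\subset Y_w$ be its toric variety. The weight $a$ factors through $A^s(U_a)$. For $S=|c(a)|$, the cone $\hat S$ is the order complex of $\Sigma_a$, with $o$ the zero cone. A simplex $\delta=(\sigma_0\subset\dots\subset\sigma_j)$ has $N_\delta=N\cap\sigma_0^\perp$.

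Let $D=\sum b_mD_m$. For each $\sigma\in\Sigma_a$ choose $n_\sigma\in N$ with $\langle m-w,n_\sigma\rangle=b_m$ for all generators $m-w$ of $\sigma$. The differences $n_{\sigma_i}-n_{\sigma_{i-1}}$ define a section $v_D$ of the identity functor, and hence a closed form in $\Omega^{1,1}$.

\begin{lemma}\label{lm:divisor}
The assignment $D\mapsto[v_D]$ extends to a ring homomorphism $A^*(U_a)\to\bigoplus_jH^j(\Omega^{*,j})$. For toric divisors $D_1,\dots,D_s$ one has
\[
\int_{\widehat{c(a)}}v_{D_1}\cdots v_{D_s}=a(D_1\cdots D_s).
\]
\end{lemma}

\begin{proof}
Two choices of $(n_\sigma)$ differ by a family with values in the $\sigma^\perp$. Its affine interpolation lies in $\Omega^{0,1}$, so $[v_D]$ is well defined and additive in $D$. For a principal divisor we may take $n_\sigma$ constant, and then $v_D=0$. For $D_m$ we may take $n_\sigma=0$ unless $m-w\in\sigma$. Then $v_{D_{m_1}}\cdots v_{D_{m_j}}=0$ whenever the vectors $m_i-w$ do not lie in a common cone of $\Sigma_a$. These are the defining relations of $A^*(U_a)$.

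The group $A^s(U_a)$ is generated by the products $D_{m_1}\cdots D_{m_s}$ for which the $e_i=m_i-w$ are the generators of an $s$-dimensional cone $\sigma\in\Sigma_a$. Choose $e_i^*\in N$ dual to the $e_i$. For $D_{m_i}$ take $n_{\sigma'}=e_i^*$ on the faces $\sigma'\ni e_i$ of $\sigma$. The product of the $s$ forms is supported on the $s!$ full flags ending in $\sigma$. On the flag given by the order $e_1,\dots,e_s$, its integral is $e_1^*\wedge\dots\wedge e_s^*/s!$, and the coefficient of $c(a)$ is $a(\sigma)\,e_1\wedge\dots\wedge e_s$. The forms commute, so every flag contributes $a(\sigma)/s!$.
\end{proof}

\subsection{An algebraic construction}

The support of a weight can impose only those relations that are products of linear forms. The next lemma uses such relations to kill all lower terms of a Chern character.

\begin{lemma}\label{lm:algebra}
There exist
\begin{itemize}
\item a lattice $\Gamma$ with a basis,
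\item a finite sum $y=\sum_{\gamma\in\Gamma} n_\gamma e^\gamma$ with $n_\gamma\in\Z$, whose homogeneous parts we denote by $y_j=\sum n_\gamma\gamma^j/j!$,
\item a finite set $\mathcal G\subset\Sym\Gamma$, each member of which is a product of one or two elements of $\Gamma$,
\item a homomorphism $a_0\colon\Sym^s\Gamma\to\Z$,
\end{itemize}
with the following properties, where $(\mathcal G)$ is the ideal generated by $\mathcal G$ in $\Sym\Gamma_\Q$.
\begin{enumerate}
\item $y_0=y_1=0$, and $y_j\in(\mathcal G)$ for $j<s$.
\item $a_0$ vanishes on the degree $s$ part of $(\mathcal G)$, and $a_0(y_s)\in\frac1{q!}+\Z$.
\item $a_0$ is non-negative on every product of basis vectors and of factors of members of $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_0$ have the basis $\xi_1,\dots,\xi_{s-1}$ and $\xi_{j,i}$, where $2\le j<s$ and $1\le i\le j$. Put $\xi_s:=-\xi_1-\dots-\xi_{s-1}$ and
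\[
y:=\sum_{i=1}^s(e^{\xi_i}-1)+\sum_{j=2}^{s-1}\prod_{i=1}^j(e^{\xi_{j,i}}-1).
\]
Then $y_0=y_1=0$. For $2\le j<s$ we have $y_j=\xi_{j,1}\cdots\xi_{j,j}-\phi_j$, where $\phi_j$ involves only the $\xi_i$ and the $\xi_{j',i}$ with $j'<j$.

We claim that an element of
\[
\mathcal A:=\Sym\Gamma_{0,\Q}/(y_2,\dots,y_{s-1})
\]
vanishing at all rational points is zero. The ring $\mathcal A$ is obtained from $\Q[\xi_1,\dots,\xi_{s-1}]$ by steps of the form $\mathcal B\mapsto\mathcal B[X_1,\dots,X_j]/(X_1\cdots X_j-\phi)$. The new ring is free over $\mathcal B$. If $\mathcal B$ has the claimed property, the new ring therefore embeds in the product, over the rational points $P$ of $\mathcal B$, of the rings $\Q[X]/(X_1\cdots X_j-\phi(P))$. These rings are reduced and have dense rational points. The claim follows by induction.

Let $\zeta$ be a primitive $s$-th root of unity. Substitute $\xi_i=\zeta^i$ and $\xi_{j,i}=0$, and compose with an additive map $\Z[\zeta]\to\Z$ that fixes $1$. This gives $a_1\colon\Sym^s\Gamma_0\to\Z$. The substitution kills $y_j$ for $j<s$ and sends $y_s$ to $s/s!$. So $a_1$ factors through $\mathcal A$, and $a_1(y_s)=1/q!$. By the claim,
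\[
a_1=\sum_{k}\kappa_k\operatorname{ev}_{P_k}\qquad(\kappa_k\in\Q)
\]
for finitely many rational points $P_k$ of $\mathcal A$. By homogeneity we may take the $P_k$ integral. Add multiples of $s!$ to the $\kappa_k$ so that they become positive. The sum remains integral on $\Sym^s\Gamma_0$, and its value on $y_s$ changes by an integer.

Let $\ell>0$ be a common denominator of the $\kappa_k$. Put $\Gamma:=\Gamma_0\oplus\bigoplus_k\Z\eta_k$. Extend the points by $\eta_k(P_k)=\ell$ and $\eta_k(P_{k'})=0$ for $k'\neq k$. Define $a_0:=\sum\kappa_k\operatorname{ev}_{P_k}$ on $\Sym^s\Gamma$. It is integral on the monomials containing some $\eta_k$ by the choice of $\ell$, and on the others by the previous paragraph. Let $\mathcal G$ consist of
\[
\eta_k\eta_{k'}\quad(k\ne k'),\qquad\ell\,\xi-\sum_k\xi(P_k)\eta_k\quad(\xi\text{ a basis vector of }\Gamma_0).
\]
The quotient by $(\mathcal G)$ is the coordinate ring of the union of the $\eta_k$-axes. So a homogeneous polynomial lies in $(\mathcal G)$ exactly when it vanishes at all $P_k$. This gives (1) and (2).

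As the basis of $\Gamma$ take the $\eta_k$ and the vectors $\xi+b\sum_k\eta_k$, with $b$ large. These vectors, and the factors of the members of $\mathcal G$, are non-negative at every $P_k$. This gives (3).
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main3}}

Let $Y':=(\mathbb P^{n})^{\operatorname{rk}\Gamma}$ with $n\ge s$, and identify its hyperplane classes $H_i$ with the basis of $\Gamma$. Then $A^s(Y')=\Sym^s\Gamma$. For $g=\prod_iu_{g,i}\in\mathcal G$, form the projective completion of the vector bundle $\bigoplus_i\cO(u_{g,i})$ over $Y'$. Let $Y$ be the fiber product of these completions. It is a smooth projective toric variety.

The toric divisors of $Y$ are the pullbacks from $Y'$, the divisors at infinity $D_{g,0}$, and the coordinate divisors $D_{g,i}\sim D_{g,0}+u_{g,i}$. We have
\[
-K_Y=(n+1)\sum_iH_i+\sum_g\Big((\deg g+1)D_{g,0}+\sum_iu_{g,i}\Big).
\]
The class $D_{g,0}+b\sum H_i$ is ample on the $g$-th completion for some $b$ independent of $n$. Hence $Y$ is Fano for large $n$. Let $\Delta$ be the convex hull of its ray generators. For the family $f_t$ in the theorem, $\sT$ is the unimodular star triangulation of $\Delta$, and $Y_0=Y$.

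Define $a\colon A^s(Y)\to\Z$ as restriction to the zero section $Y'$, followed by $a_0$. The restriction sends $D_{g,0}$ to $0$ and $D_{g,i}$ to $u_{g,i}$. So $a$ is non-negative by Lemma \ref{lm:algebra}(3). It vanishes on the cones containing the ray of $D_{g,0}$. By Lemma \ref{lm:algebra}(2), it also vanishes on the cones containing the rays of all $D_{g,i}$, $i\ge1$, for one $g$. In $A^*(U_a)$ we therefore have $D_{g,0}=0$ and $g=\prod_{i\geq 1}D_{g,i}=0$. Thus
\begin{equation}\label{eq:yj}
y_j=0\quad\text{in }A^j(U_a)_\Q\qquad(j<s).
\end{equation}

Choose the sections $v_\gamma$ for the basis of $\Gamma$, using toric divisors in these classes, and extend additively to all $\gamma\in\Gamma$. Since $y_0=0$, the section $\sum n_\gamma[v_\gamma]$ vanishes at $o$ and defines an element $x\in R$. Its form $\mathbf p_j$ is the polynomial $j!\,y_j$ evaluated on the forms $v_\gamma$. So $\mathbf p_1=0$. For $2\le j<s$ the form $\mathbf p_j$ is exact by \eqref{eq:yj} and Lemma \ref{lm:divisor}, and in these degrees $\hat S$ and $(\hat S,o)$ have the same cohomology. Hence $x\in\bar R$. Finally, Lemma \ref{lm:divisor} gives
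\[
I_{c(a)}(x)=a_0(y_s)\in\frac1{q!}+\Z .
\]
This proves Theorem \ref{th:main3}. \qed

\section{Proof of Theorem \ref{th:main4}}\label{sc:proof4}

\subsection{The chains \texorpdfstring{$C(\chi)$}{C(chi)}}

\begin{lemma}\label{lm:cycle}
One has $\partial C(\chi)=0$.
\end{lemma}

\begin{proof}
Let $\dim\sigma=j$. As $\theta$ moves in $T_\sigma$, the restriction of $\cL_\theta$ to $V(\sigma)$ changes only across the walls $T_{\sigma'}$, where $\sigma'=\sigma+\R_{\ge0}(m-w)$ is a cone of $\Sigma_w$ of dimension $j+1$. Indeed, every other divisor either misses $V(\sigma)$ or has a locally constant coefficient. Consider the exact sequence
\[
0\to\cO_{V(\sigma)}(-D_m)\to\cO_{V(\sigma)}\to\cO_{V(\sigma')}\to0 .
\]
It shows that $\chi_\sigma$ increases by $\chi_{\sigma'}$ when $\langle m-w,\theta\rangle$ increases through a general point of the wall. Two walls can coincide, but only if their vectors are opposite modulo $\sigma$, and then the two jumps add. Hence $\partial(\chi_\sigma T_\sigma)=-\sum_{\sigma'}\chi_{\sigma'}T_{\sigma'}$, where $m-w$ is taken as the last generator of $\sigma'$.

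The term $\bar\sigma\times\chi_{\sigma'}T_{\sigma'}$ thus occurs with the sign $(-1)^j$ in $\partial(\bar\sigma\times\chi_\sigma T_\sigma)$, and with the same sign in $\partial(\bar\sigma'\times\chi_{\sigma'}T_{\sigma'})$. The two occurrences cancel in \eqref{eq:Cchi}.
\end{proof}

\subsection{The K\"ahler form}

Choose a finite set $A'\supset A$ in $M$ such that $\Delta$ lies in the interior of $\conv A'$. Extend $\lambda$ to $A'$ by large values, so that the cells of $\sT$ remain cells of the new subdivision, with the same sets $A_\tau$. For $b>0$ let $\pi(n)$ be the probability vector proportional to $(e^{-b\mu_m(n)})_{m\in A'}$, and put $\mathsf m(n):=\sum\pi_m(n)m$. The map $\mathsf m$ is an analytic diffeomorphism of $N_\R$ onto the interior of $\conv A'$, with symmetric negative definite differential. Since $\log t<0$, the form
\[
\varpi:=\sum_id\mathsf m_i\wedge d\theta_i ,
\]
written in dual bases and transported by $h_t$, is K\"ahler on $N_{\bC^*}$. Over a compact subset of $N_\R$, the form $|\log t|\,\varpi$ is comparable to the flat K\"ahler form, uniformly in $t$.

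Apply Lemma \ref{lm:weights} to $\sum_{m\in A'}t^{\lambda_m}z^m$ at $t=e^{-b}$. It gives
\begin{equation}\label{eq:pi}
\pi(n)=r(\mathsf m(n))+o(1)\qquad(b\to\infty),
\end{equation}
uniformly on $\mathsf m^{-1}(\Delta)$. For $y\in\Lk_w$ consider the path $n_y(\varsigma):=\mathsf m^{-1}(w+\varsigma(y-w))$, $0\le\varsigma\le1$.

\begin{lemma}\label{lm:ray}
For large $b$, each path $n_y$ meets $\partial\nabla_w$ in exactly one point $\gamma_w(y)$. Suppose that $y\in\bar\sigma$ and that $\mu_m=\mu_w$ at this point for some $m\in A\setminus\{w\}$. Then $m$ is a vertex of $\bar\sigma$, and $\frac d{d\varsigma}(\mu_w-\mu_m)>0$ there.
\end{lemma}

\begin{proof}
By \eqref{eq:pi}, $\pi_w=1-\varsigma+o(1)$ along the path, and $\pi_w\ge1/(2|A|)$ where the path is in $\nabla_w$. So the path starts in the interior of $\nabla_w$ and ends outside $\nabla_w$. Consider any point of the path in $\partial\nabla_w$, and any $m$ as in the statement. Then $\pi_m=\pi_w\ge1/(2|A|)$, so $m$ is a vertex of $\bar\sigma$ by \eqref{eq:pi}.

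The function $h(m'):=\varsigma\frac d{d\varsigma}\log\pi_{m'}$ is affine in $m'\in A'$. Let $h_0$ be the function equal to $1-1/\pi_w$ at $w$ and to $1$ elsewhere. For every affine function $\ell$,
\[
\sum_{m'}\pi_{m'}h(m')\ell(m')=\varsigma\frac d{d\varsigma}\ell(\mathsf m)=\ell(\mathsf m)-\ell(w)=\sum_{m'}\pi_{m'}h_0(m')\ell(m').
\]
So $h$ is the orthogonal projection of $h_0$ onto the affine functions in $L^2(\pi)$. On the vertices of the simplex $\conv(w,\bar\sigma)$, the function $h_0$ agrees with an affine function that is bounded on $A'$ independently of $b$. Off these vertices $\pi$ has mass $o(1)$. Hence $\|h-h_0\|_{L^2(\pi)}=o(1)$, and
\[
b\,\varsigma\frac d{d\varsigma}(\mu_w-\mu_m)=h(m)-h(w)=\frac1{\pi_w}+o(1)>0 .
\]
The path thus leaves $\nabla_w$ at each meeting point, so there is only one.
\end{proof}

Fix such a $b$, valid for all $w$. The maps $\gamma_w$ are continuous, injective and subanalytic. Hence all $\gamma_w(\bar\sigma)$ are subcomplexes of one triangulation of $X$ refining the cells.

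Let $O_\sigma$ be the union of the relative interiors of the cells $\nabla_\rho$, where $\rho$ runs over the non-zero faces of $\sigma$. It is star-shaped about $b_\sigma$, and $\fr(\sigma)$ belongs to the tropical coefficient group at each of its points. Both $b_w$ and $\gamma_w$ map $\bar\sigma$ into $O_\sigma$. So $c'(a)$ is a tropical cycle. Coning from the points $b_\sigma$ gives a chain homotopy between $b_w$ and $\gamma_w$ that is carried by the sets $O_\sigma$. Applied to \eqref{eq:ca}, it shows that $c'(a)$ is homologous to $c(a)$.

\subsection{The Lagrangian embeddings}\label{sc:embed}

By Lemma \ref{lm:ray} and compactness, there is $\kappa>0$ with the following property. Let $y\in\bar\sigma$, and consider a point of the path $n_y$ whose parameter is within $\kappa$ of that of $\gamma_w(y)$. If $m\ne w$ and $\mu_m-\mu_w\le2\kappa$ at this point, then $m$ is a vertex of $\bar\sigma$ and $\frac d{d\varsigma}(\mu_w-\mu_m)\ge\kappa$. We also take $\kappa$ so small that $k_m(t)=k_m^0t^{\lambda_m}(1+O(t^\kappa))$.

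Let $\vartheta$ be a smooth non-increasing function, equal to $1$ on $(-\infty,\kappa]$ and to $0$ on $[2\kappa,\infty)$. Put
\[
g:=-\sum_{m\ne w}\frac{k_m(t)}{k_w(t)}z^{m-w},\qquad
g^{\rm loc}:=\sum_{m\ne w}\vartheta(\mu_m-\mu_w)\Big|\frac{k^0_m}{k^0_w}\Big|\,t^{\mu_m-\mu_w}e^{2\pi\sqrt{-1}(\alpha_m+\langle m-w,\theta\rangle)},
\]
where $m$ runs over $A$. Then $\Zt=\{g=1\}$.

Let $(y,\theta)\in\bar\sigma\times T_\sigma$. Along the above part of the path $n_y$, each non-zero term of $g^{\rm loc}$ is positive, is independent of $\theta\in T_\sigma$, and has logarithmic derivative at least $\kappa|\log t|$. At $\gamma_w(y)$ the sum lies between two positive constants. So $g^{\rm loc}=1$ at a unique point
\[
\gamma_{w,t}(y)=\gamma_w(y)+O(|\log t|^{-1})
\]
of this part of the path. The map $(y,\theta)\mapsto h_t(\gamma_{w,t}(y),\theta)$ embeds $\Lambda_w$ in $\{g^{\rm loc}=1\}$, smoothly on each $\bar\sigma\times T_\sigma$. On this piece $d\mathsf m$ takes values in $\R\sigma$ and $d\theta$ takes values in $\sigma^\perp$. So the piece is isotropic for $\varpi$, and it has dimension $d$.

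Within flat distance $1$ of the image, all monomials of $g$ are bounded. There $g-g^{\rm loc}$ and its first derivatives are $O(t^\kappa)$. Put $g_\nu:=(1-\nu)g^{\rm loc}+\nu g$ for $0\le\nu\le1$. By \eqref{eq:grad}, $|dg|$ is bounded below on $\{g_\nu=1\}$ in this region. These level sets are therefore smooth, with tangent spaces $O(t^\kappa)$-close to complex hyperplanes. In particular they are symplectic.

There is a unique vector field $\Xi_\nu$ along $\{g_\nu=1\}$ that is $\varpi$-orthogonal to it and satisfies $dg_\nu(\Xi_\nu)=g^{\rm loc}-g$. Its length is $O(t^\kappa)$. Its flow from a neighborhood of the image therefore exists up to $\nu=1$. This flow is symplectic parallel transport, so it preserves the restriction of $\varpi$ to the level sets. Composing with it gives the required embedding $j^w_t\colon\Lambda_w\to\Zt$.

\subsection{Proof of Theorem \ref{th:main4}(1)}

Suppose that $\ch_j(\cE)=0$ for $j<p$. By Riemann--Roch, $(\chi_\cE)_\sigma$ vanishes when $\dim V(\sigma)<p$, and it is the constant $(-1)^p\int_{V(\sigma)}\ch_p(\cE)$ when $\dim V(\sigma)=p$. This proves the second assertion.

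We recall the description of $\Psi_t^w$ from \cite[Sections 4.1, 4.5 and 4.6]{Yam26}. The group $K(Y_w)$ is generated by anti-nef line bundles $L=\cO(\sum b_mD_m)$. Put $b_m:=0$ if $m$ is not adjacent to $w$. Start from the positive real locus of
\[
\sum_{m\neq w}|k_m^0/k_w^0|\,t^{\lambda_m-\lambda_w}z^{m-w}=1,
\]
which is a $d$-sphere near $\partial\nabla_w$. Orient it as $(-1)^dc(a)$, where $a$ is the weight $1$ on all maximal cones. Transport it to $\Zt$ along a path of coefficients in which the $m$-th argument runs from $0$ to $2\pi(\alpha_m-b_m)+o(1)$. The class obtained is $\Psi_t^w(L)$. By additivity it suffices to treat $\cE=L$.

For $0\le\nu\le1$, replace $\alpha_m$ by $\nu(\alpha_m-b_m)$ in the definitions of $T_\sigma$ and $\cL_\theta$. Let $C^\nu$ be the resulting cycle \eqref{eq:Cchi} for $\chi=\chi_\cO$. Then $C^1=C(\chi_L)$. Treat $\nu$ as an extra coordinate on the tori $T_\sigma$. The proof of Lemma \ref{lm:cycle} shows that the $C^\nu$ sweep out a chain with boundary $\pm(C^1-C^0)$. The construction of Section \ref{sc:embed} is uniform and continuous along the path of coefficients. So $[L_t(\chi_L)]$ is the transport of the image of $C^0$.

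It remains to compute $C^0$. Let $k\ge1$, and let $\theta$ run over the $k$-torsion points of the subtorus $T_\sigma$ for $\nu=0$. The direct sum of the bundles $\cL_\theta|_{V(\sigma)}$ is the push-forward of $\cO_{V(\sigma)}$ under the $k$-th power map of $V(\sigma)$ (cf.~\cite{Tho00}). Its total cohomology is one-dimensional and comes from $\theta=0$. Torsion points are dense, so $\chi_\sigma$ vanishes generically unless $\sigma$ is maximal, and then $\chi_\sigma=1$. Hence $C^0$ is the sphere $\Lk_w\times\{0\}$, with the orientation of weight $1$. For positive coefficients, the flow of Section \ref{sc:embed} commutes with complex conjugation. So this sphere is embedded in the positive real locus, and hence onto it. We conclude that $[L_t(\chi_L)]=(-1)^d\Psi^w_t(L)$.

\subsection{Proof of Theorem \ref{th:main4}(2)}

The complex $\Lk_w$ is a sphere or a ball. For any field $\Bbbk$, the ring $A^*(Y_w)\otimes\Bbbk$ is the quotient of its Stanley--Reisner ring by a linear system of parameters. By \cite{Rei76}, the dimension of this quotient is the number of maximal cones. So $A^*(Y_w)$ is torsion free.

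Let $F^\bullet$ be the filtration of $K(Y_w)$ by codimension of support. The natural surjection $A^j(Y_w)\to F^j/F^{j+1}$ has torsion kernel \cite[Examples 15.1.5 and 15.3.6]{Ful98}, so it is bijective. Thus $K(Y_w)/F^s$ is free, and $(-1)^pa$ extends from $F^s/F^{s+1}$ to a homomorphism $\chi$ on $K(Y_w)/F^{s+1}$. Then $\chi_\sigma=0$ for $\dim\sigma>s$, and $\chi_\sigma=(-1)^pa(\sigma)$ for $\dim\sigma=s$. So $L_t(\chi)$ is a lift of $c'(a)$.

For the second statement we use the open set $U_a$ of Section \ref{sc:proof3}. Let $K'\subset K(U_a)$ be the saturation of the subgroup generated by the sheaves $\cO_{V(\sigma)\cap U_a}$ with $\dim\sigma=s$. For $x\in K'$, the Chern classes $c_j(x)$ with $0<j<s$ are torsion. Hence $q!\,\ch_s(x)=\pm c_s(x)$ in $A^s(U_a)_\Q$, and
\[
x\mapsto(-1)^pq!\cdot a(\ch_sx)
\]
is integral on $K'$. The quotient $K(U_a)/K'$ is finitely generated and torsion free, so this map extends to $K(U_a)$. Let $\chi$ be its composite with the restriction from $K(Y_w)$.

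If $\sigma\notin\Sigma_a$, then $V(\sigma)$ misses $U_a$ and $\chi_\sigma=0$. If $\sigma\in\Sigma_a$ has dimension $s$, then $V(\sigma)\cap U_a$ is a torus, on which $\cL_\theta$ is trivial. So $\chi_\sigma=(-1)^pq!\,a(\sigma)$. Hence $L_t(\chi)$ is a lift of $q!\cdot c'(a)$ over its support.

\subsection{Proof of Theorem \ref{th:main4}(3)}

\begin{lemma}\label{lm:generate}
For $p+q=d$ and $q\ge1$, the cycles $c(a)$ with $w\in A$ and $a\in\MW^p(\Sigma_w)$ generate $H_q(X,\cF_p)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Fp}, $\cF_p=\bw^pN$ on the cells of dimension $q$. Since $N^b$ is contractible, a cellular cycle is a sum of terms $\beta\cdot\partial\nabla_\tau$ with $\beta\in\bw^pN$ and $\nabla_\tau$ bounded of dimension $q+1$. Each term is a tropical cycle in $\partial\nabla_w$, for any vertex $w$ of $\tau$.

Let $S$ be the image under $b_w$ of the $q$-skeleton of $\Lk_w$. Apply \eqref{eq:koszul} with $L'=M$ and with $L$ spanned by the generators of $\sigma$. It resolves $\cF_p$ on $\partial\nabla_w$ by sums of constant coefficient systems on the faces $\nabla_\rho$ with $1\le\dim\rho\le s$. For these $\rho$, the set $S\cap\nabla_\rho$ is a cone with apex $b_\rho$. So $H_*(S,\cF_p)\to H_*(\partial\nabla_w,\cF_p)$ is an isomorphism.

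Finally, a tropical $(p,q)$-cycle on $S$ has a constant coefficient on each $b_w(\bar\sigma)$ with $\dim\sigma=s$. This coefficient lies in $\bw^p\rho^\perp$ for every ray $\rho$ of $\sigma$, so it equals $a(\sigma)\fr(\sigma)$ for an integer $a(\sigma)$. For $q\geq1$ the cycle condition is the balancing condition for $a$.
\end{proof}

The group $H_0(X,\cF_d)$ is generated by the cycles $\fr(\rho)\cdot\gamma_w(\bar\rho)$, where $\rho$ is a ray of some $\Sigma_w$. These have the Lagrangian lifts $j^w_t(\bar\rho\times T_\rho)$. Together with Lemma \ref{lm:generate} and part (2), this shows that each class in $H_q(X,\cF_{d-q})$ contains a cycle with a Lagrangian lift.

By Theorem \ref{th:main1}(2), an element of $W_q$ differs from the class of such a lift by an element of $W_{q-1}$. By induction on $q$, the difference is the class of a Lagrangian lift over a polyhedron of smaller dimension. Adding it does not change the leading term. This completes the proof of Theorem \ref{th:main4}. \qed

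\end{document}
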